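\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qq}[1]{\begin{quote}{\sf #1}\end{quote}}
\newtheorem{theorem}{\bf THEOREM}
\newtheorem{lemma}{\bf LEMMA}
\newtheorem{corollary}{\bf COROLLARY}
\numberwithin{equation}{section}

\begin{document}

\centerline{\LARGE \bf Counting BPS Operators at Every Rank}
{\flushright{\Large {\bf - Exclusion, Strips and Baryons\\}}}
\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the classical mesonic chiral ring of every toric quiver gauge theory exactly, for arbitrary and independent ranks of the gauge groups. A basis is given by an exclusion rule: each single-trace operator occupies a definite set of nodes, and a node of rank $d$ may be occupied at most $d$ times. The generating function is one plethystic exponential with a fugacity for each node. At equal ranks it reduces to the symmetric-product formula of Benvenuti, Feng, Hanany and He precisely when the singularity is isolated, and it supplies the missing terms for any number of singular lines. The method also covers gauginos and some non-toric cones. For toric geometries without compact divisors we further prove the conjectured plethystic formula for baryons, for all $N$ and all generic baryonic charges. For the conifold and $\IC^2/\IZ_2\times\IC$ this accounts for the whole scalar chiral ring.
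\end{abstract}

\tableofcontents

\section{Introduction}

The chiral ring is one of the few parts of an interacting gauge theory that can be enumerated operator by operator. For $N$ D3-branes at the tip of a Calabi-Yau (CY) cone $X$ with Hilbert series $f_X$, Benvenuti, Feng, Hanany and He \cite{BFHH} proposed that the multi-trace mesons are counted by
\begin{equation}\label{old}
\sum_{N\ge0} g_N(t)\,\nu^N = PE[\nu f_X(t)] .
\end{equation}
Here $PE[F]=\exp\sum_{k\ge1}F^{(k)}/k$, and $F^{(k)}$ is $F$ with every fugacity raised to the $k$-th power. The right-hand side counts functions on the symmetric products $\Sym^N X$.

For $\IC^3$, \eqref{old} is a theorem of Domokos and Vaccarino \cite{Dom,Vac}. For other cones it is supported by the quantisation of dual giant gravitons \cite{MS} and by analyses of the vacua \cite{Ber,GN}. Knowing the vacua does not by itself settle the count, since the ring may contain nilpotent operators.

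When $X$ has singular lines there are extra, twisted operators \cite{GN,MRW}. At $N=\infty$ the single traces form a Hochschild homology group \cite{EST}, which Wong computed for all consistent dimers \cite{Wong}. At finite $N$ the closest result is that of Hanany and R\"omelsberger \cite{HR}, who glued the branches of the moduli space for $\IC^2/\Gamma\times\IC$, where there is one singular line. We know of no earlier general formula for several singular lines, or for the unequal ranks produced by fractional branes.

Baryons were added in \cite{BFZ,FHZ,BFHVZ}, where it is conjectured that \eqref{old} holds separately in each sector of fixed baryonic charge. The evidence there comes from quantising wrapped branes and from checks at small $N$. The conifold case has recently been revisited in the study of fortuity \cite{CCK}.

\paragraph{The Chiral Ring: }
Take a quiver with node set $Q_0$, $n=|Q_0|$, and let $A$ be its path algebra modulo the F-terms. It is graded by the global charges, and one combination of these, the {\bf degree}, is positive on every arrow. For ranks $\bd=(d_i)\in\IZ_{\ge0}^{Q_0}$, let $\cO_\bd$ be the polynomial ring in the matrix entries of the fields, divided by the ideal of F-terms. No radical is taken. The mesonic chiral ring is
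\[
\cC_\bd=\cO_\bd^{\,\prod_i GL(d_i)} ,
\]
and $g_\bd(t)$ is its Hilbert series. We write $\cC_N$ and $g_N$ when all $d_i=N$. As in \cite{BFHH}, this is the classical ring. We collect all ranks in
\[
G(q;t)=\sum_\bd g_\bd(t)\prod_i q_i^{d_i},
\qquad\mbox{and put}\qquad q^S=\prod_{i\in S}q_i \quad (S\subset Q_0).
\]

\paragraph{Three Counting Problems: }
We address the following questions.
\begin{enumerate}
\item Which products of traces form a basis of $\cC_\bd$? Theorem \ref{t:basis} answers this for a class of quivers containing every consistent dimer.
\item What is $G$ for a toric cone, and when does it give \eqref{old}? Theorem \ref{t:toric} expresses $G$ through $f_X$ and the strips between parallel zig-zag paths.
\item Is the baryonic formula exact? Theorem \ref{t:baryon} proves it in every generic sector when the toric diagram has no interior point. We also exhibit a sector of $\IC^3/\IZ_3$ where it fails.
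\end{enumerate}

In \S\ref{s:eg} we display the answer in an example with three singular lines. The general rule is proved in \S\ref{s:meson} and evaluated for dimers in \S\ref{s:dimer}. Baryons are treated in \S\ref{s:baryon}, and \S\ref{s:conc} lists what remains open.

\section{$\IC^3/\IZ_2\times\IZ_2$: An Illustrative Example}\label{s:eg}

This quiver has four nodes and one field $X_{ij}$ for each ordered pair $i\ne j$. The three ways of splitting the nodes into two pairs correspond to the coordinates $x,y,z$. Giving each field degree one,
\[
f_X=\frac{1+t^3}{(1-t^2)^3}=1+3t^2+t^3+6t^4+\ldots .
\]
Formula \eqref{old} predicts three operators of degree two. There are six, namely $\tr\,X_{ij}X_{ji}$.

Single traces come in two kinds. If an invariant monomial involves at least two of $x,y,z$, then F-terms and cyclicity move its trace to any node. We say that it occupies all four nodes. The monomial $x^{2k}$ instead gives two operators, $\tr(X_{12}X_{21})^k$ and $\tr(X_{34}X_{43})^k$, which occupy $\{1,2\}$ and $\{3,4\}$. The same happens for $y^{2k}$ and $z^{2k}$. We shall prove the following rule.
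\qq{A basis of the mesonic ring consists of the products of traces in which each node $i$ is occupied at most $d_i$ times.}

At $N=1$ a basis element is therefore the identity, a single trace, or a product of two traces on complementary pairs. Hence
\[
g_1=f_X+\frac{3t^2}{1-t^2}+\frac{3t^4}{(1-t^2)^2}
=1+6t^2+t^3+12t^4+\ldots .
\]
For general $N$, if there are $k$ traces of the first kind, those of the second kind form a multigraph on four vertices with valencies at most $N-k$. The three singular lines compete for the same nodes, so their contributions do not factorise.

\section{Counting Mesons: Single-Trace, Multi-Trace and Exclusion}\label{s:meson}

\subsection{Thin Quivers and Single Traces}

Let $R=\IC[X]$ be a graded domain with fraction field $K$. We call the quiver {\bf thin} if $A$ is a subalgebra of the $n\times n$ matrices over $K$, the node idempotents $e_i$ are the diagonal matrix units, and each diagonal entry $A_{ii}$ equals $R$ as a graded ring. Physically, one D3-brane has rank one at every node. Each path then has a {\bf value} in $K$, and closed paths have values in $R$.

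For $r\in R$, let $\tr_i\,r\in\cC_\bd$ be the trace of $r\in A_{ii}$. The ideal $I_{ij}=A_{ij}A_{ji}\subset R$ is spanned by the values of the closed paths through both $i$ and $j$. By cyclicity,
\begin{equation}\label{cyc}
\tr_i\,r=\tr_j\,r \qquad (r\in I_{ij}).
\end{equation}

A homogeneous basis $\cB\ni1$ of $R$ is {\bf adapted} if there are partitions $\pi(b)$ of $Q_0$, one for each $b\in\cB$, such that in $\bigoplus_iRe_i$
\begin{equation}\label{adapted}
\sum_{i,j}I_{ij}\,(e_i-e_j)=
\mathrm{span}\{\,b\,(e_i-e_j):\ b\in\cB,\ i,j \mbox{ in one block of }\pi(b)\,\}.
\end{equation}
This holds whenever each $I_{ij}$ is spanned by a subset of $\cB$. The blocks of $\pi(b)$ are then the components of the graph joining $i$ to $j$ when $b\in I_{ij}$. In all cases $\pi(1)$ consists of single nodes, because $I_{ij}$ has positive degree for $i\ne j$.

A {\bf letter} is a pair $\gamma=(b,S)$ with $1\ne b\in\cB$ and $S\in\pi(b)$. Its operator is $T_\gamma=\tr_i\,b$ for any $i\in S$; this is well defined by \eqref{cyc} and \eqref{adapted}. A {\bf word} is a finite multiset of letters $(b_k,S_k)$. It is {\bf admissible} for $\bd$ if each node $i$ lies in at most $d_i$ of the sets $S_k$.

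\subsection{The Exclusion Rule: From Single to Multi-Trace}

\begin{theorem}\label{t:basis}
For a thin quiver with an adapted basis, and for any ranks $\bd$, the products $T_{\gamma_1}\cdots T_{\gamma_p}$ over admissible words form a basis of $\cC_\bd$. Consequently, if $t^b$ records the charges of $b$,
\begin{equation}\label{master}
G(q;t)=PE\Big[\sum_{b\in\cB}t^b\sum_{S\in\pi(b)}q^S\Big].
\end{equation}
\end{theorem}

Spanning will follow from the trace identity, as in the one-node argument of \cite{Dom}. For independence we need a fractional brane that detects each letter. Let $\one_S$ be the rank vector equal to $1$ on $S$ and $0$ elsewhere, and put $I_S=\sum_{i\in S,\,j\notin S}I_{ij}$. Ideals of this type appear as reducibility ideals in \cite{BC}.

\begin{lemma}\label{l:brane}
There is a ring homomorphism $\chi_S:\cC_{\one_S}\to R/I_S$ sending $\tr_i\,r$ to $r$ for $i\in S$, and to $0$ for $i\notin S$.
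\end{lemma}

\begin{proof}
At ranks $\one_S$ there is one variable for each arrow with both ends in $S$. Replace it by the value of that arrow. A gauge invariant monomial is a product of closed paths, so it is sent into $R$.

The invariant part of the F-term ideal is spanned by products $F_S\,\mu$. Here $F$ is an F-term made of paths from $j\in S$ to $i\in S$, $F_S$ omits the paths that leave $S$, and $\mu$ is a monomial of the opposite gauge charge. Such a $\mu$ is a path $P$ from $i$ to $j$ times closed paths. The value of $F$ is zero. Hence the value of $F_SP$ is a combination of values of closed paths that meet both $S$ and its complement, and it lies in $I_S$. So $\chi_S$ is well defined.

A closed path at $i\in S$ that leaves $S$ has zero trace, and its value is in $I_S$. This gives the formula for $\chi_S(\tr_i\,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:basis}]
{\it Spanning.} Polynomial invariants of a quiver are generated by traces of closed paths \cite{LP}. The gauge group is reductive, so the same holds modulo the F-terms. Thus the products over all words span $\cC_\bd$.

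Suppose that a word is not admissible. Then $d_i+1$ of its factors can be written as $\tr_i\,b_0,\ldots,\tr_i\,b_{d_i}$ at a single node $i$. Antisymmetrising $d_i+1$ colour indices gives zero:
\[
\sum_{\sigma\in S_{d_i+1}}\mathrm{sgn}(\sigma)
\prod_{\mathrm{cycles}\ c\ \mathrm{of}\ \sigma}\tr_i\Big(\prod_{k\in c}b_k\Big)=0 .
\]
The term $\sigma=1$ is the product of those factors, and every other term has fewer traces. By induction on the number of traces, the admissible words span.

{\it Independence.} Let $\xi_b:R\to\IC$ take the coefficient of $b$, and let $\gamma=(b,S)$ be a letter. The functional $\sum_kr_ke_k\mapsto\sum_{k\in S}\xi_b(r_k)$ kills the right-hand side of \eqref{adapted}, hence also the left-hand side. So $\xi_b(I_S)=0$, and $\xi_b$ descends to $R/I_S$. By Lemma \ref{l:brane},
\begin{equation}\label{dual}
\xi_b(1)=0,\qquad \xi_b\big(\chi_S(T_{\gamma'})\big)=\delta_{\gamma\gamma'}
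\quad\mbox{for every letter }\gamma' .
\end{equation}

Now let $w=\{(b_k,S_k)\}_{k=1}^p$ be admissible. Since $\sum_k\one_{S_k}\le\bd$, we can restrict to block-diagonal fields with blocks of ranks $\one_{S_1},\ldots,\one_{S_p}$ and a remaining zero block. Composing with the $\chi_{S_k}$ gives a ring homomorphism
\[
\chi_w:\cC_\bd\to\bigotimes_{k=1}^pR/I_{S_k},\qquad
T_\gamma\mapsto\sum_{k=1}^p1\otimes\cdots\otimes\chi_{S_k}(T_\gamma)\otimes\cdots\otimes1 .
\]
Put $\Xi_w=(\xi_{b_1}\otimes\cdots\otimes\xi_{b_p})\circ\chi_w$. When $\Xi_w$ is applied to a product of traces, a term survives only if every tensor factor receives at least one trace. So $\Xi_w$ kills all words of length less than $p$. On a word of length $p$, by \eqref{dual}, it counts the bijections that match its letters with those of $w$. This number is positive for $w$ and zero for any other word.

Given a non-trivial combination of admissible words, let $w$ be a longest word with non-zero coefficient. Then $\Xi_w$ is non-zero on the combination, which proves independence.

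Finally, an admissible word can be padded in exactly one way with pairs $(1,\{i\})$ so that each node $i$ is occupied exactly $d_i$ times. The padded words are counted by \eqref{master}.
\end{proof}

\begin{corollary}\label{c:sym}
If $\pi(b)=\{Q_0\}$ for all $b\ne1$, then $\cC_\bd\cong\IC[\Sym^NX]$ as graded rings, where $N=\min_id_i$.
\end{corollary}

\begin{proof}
Restriction to $N$ blocks of ranks $\one_{Q_0}$ gives a map $\cC_\bd\to(R^{\otimes N})^{S_N}$. Every $\Xi_w$ factors through it, by evaluating the unused factors at the tip of the cone. So it is injective. It is surjective because power sums generate the symmetric tensors.
\end{proof}

\subsection{Refinement: Gauginos}

In the classical chiral ring the gauginos $W_1,W_2$ anticommute among themselves and commute through the matter fields \cite{CDSW}. Including them replaces $A$ and $R$ by their tensor products with the exterior algebra $\Lambda[W_1,W_2]$. The letters are now $(b\,\eta,S)$, where $\eta\in\{1,W_1,W_2,W_1W_2\}$, $b\,\eta\ne1$ and $S\in\pi(b)$. An odd letter may occur at most once in a word.

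Generation by traces and the trace identity are multilinear statements, so they hold with the usual signs. The map $\chi_S$ extends by giving $W_\alpha$ the same Grassmann value at every node of $S$. The bijections counted by $\Xi_w$ only permute equal letters, and repeated letters are even, so they all contribute with the same sign. The proof of Theorem \ref{t:basis} therefore applies. With fugacities $y_\alpha$ for $W_\alpha$, and with $(-1)^F$ inserted,
\[
G(q;t,y)=PE\Big[(1-y_1)(1-y_2)\sum_{b\in\cB}t^b\sum_{S\in\pi(b)}q^S\Big].
\]
Plethystic formulae with gauginos at equal ranks were proposed in \cite{For}.

\subsection{Example: The Hypersurface $uv=z^2-w^{2k}$}

This is the even half of a family considered in \cite{BFHH}, and it is not toric for $k\ge2$. Its two-node quiver has $A=\mathrm{End}_R\big(R\oplus(u,z-w^k)\big)$ (cf.~\cite{FT}), so $I_{12}=(u,v,z,w^k)$. Any homogeneous basis of $I_{12}$, together with $1,w,\ldots,w^{k-1}$, is adapted. With $\deg w=1$ and $\deg u=\deg v=\deg z=k$,
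\[
G=PE\big[q_1q_2(f_X-h)+(q_1+q_2)h\big],\qquad
h=\frac{1-t^k}{1-t},\quad f_X=\frac{1-t^{2k}}{(1-t)(1-t^k)^3}.
\]
In particular $g_1=f_X+h^2-h$. For $k\ge2$, then, \eqref{old} fails although the singularity is isolated. The kernel of $\cC_1\to R$ is a finite-dimensional ideal of positive degree, so the extra operators at $N=1$, such as $\tr_1w-\tr_2w$, are nilpotent.

\section{Dimers, Toric Diagrams and Strips}\label{s:dimer}

Let $v_\rho\in\IZ^3$ be the corners of the toric diagram, placed at height one. Then $R$ has a basis of monomials $x^m$ with $\langle m,v_\rho\rangle\ge0$ for all $\rho$. By a toric quiver we mean the quiver of a consistent dimer on $T^2$. We use two standard facts about these \cite{Bro,Boc}.
\begin{itemize}
\item[(D1)] The quiver is thin, and each arrow has a monomial value. There are integers $c_{i\rho}$ such that $A_{ij}$ is spanned by the $x^u$ with $\langle u,v_\rho\rangle\ge c_{i\rho}-c_{j\rho}$ for all $\rho$.
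\item[(D2)] Every superpotential term has value $x^\omega$, where $\langle\omega,v_\rho\rangle=1$ for all $\rho$. A closed path of value $x^m$ has homology class $[m]\in\IZ^3/\IZ\omega\cong H_1(T^2,\IZ)$.
\end{itemize}
The $I_{ij}$ are monomial ideals, so the monomial basis is adapted. It remains to find the partitions $\pi(m):=\pi(x^m)$.

\subsection{Strips and Occupied Nodes}

Let $e$ be a side of the toric diagram, with ends $v_\rho,v_{\rho'}$ and lattice length $\ell_e$. Let $m_e$ be the primitive vector of the dual cone orthogonal to both ends. The {\bf strips} of $e$ are
\[
S_{e,a}=\{\,i\in Q_0:\ c_{i\rho}-c_{i\rho'}\equiv a \bmod \ell_e\,\},\qquad a\in\IZ_{\ell_e}.
\]

Every strip is non-empty. Indeed, for an arrow $j\to i$ of value $x^u$ put $p_\rho=\langle u,v_\rho\rangle-c_{i\rho}+c_{j\rho}$. These numbers are non-negative and add up to one around a superpotential term, so they are $0$ or $1$. Since $\ell_e$ divides $v_\rho-v_{\rho'}$, the label $a$ changes along the arrow by $p_{\rho'}-p_\rho\in\{0,\pm1\}$. Take a closed path of value $x^m$ with $\langle m,v_\rho-v_{\rho'}\rangle\ne0$. Its steps add up to a non-zero multiple of $\ell_e$, so it visits every label.

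The $p_\rho$ are the corner perfect matchings. The $S_{e,a}$ are thus the regions between the $\ell_e$ parallel zig-zag paths of $e$, familiar as ${\cal N}=2$ fractional branes \cite{FHSU}. The number of blocks in the next lemma agrees with \cite{Wong}. We need the blocks themselves, and give a direct proof.

\begin{lemma}\label{l:strips}
If $m$ is a positive multiple of some $m_e$, the blocks of $\pi(m)$ are the strips of $e$. For every other $m\ne0$, $\pi(m)=\{Q_0\}$.
\end{lemma}

\begin{proof}
Suppose first that $\langle m,v_\rho\rangle\ge1$ for all $\rho$. Then $x^\omega$ divides $x^m$ in $R$. Adjacent nodes $i,j$ lie on a common superpotential term, so $x^m\in I_{ij}$. The quiver is connected, so there is one block.

Now let $\langle m,v_\rho\rangle=0$ for some $\rho$. We claim that $\pi(m)=\pi(km)$ for all $k\ge1$. As the $I_{ij}$ are ideals, $\pi(m)$ refines $\pi(km)$. For the converse we show, by induction on $k$, that the nodes of any closed path of value $x^{km}$ lie in one block of $\pi(m)$. This is clear for $k=1$.

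For $k\ge2$, lift the path to the plane, where its ends differ by $k[m]\ne0$. The universal chord theorem \cite{Hopf} says that a plane curve whose ends differ by a vector $V$ contains two points differing by $V/k$. So two points of the lift differ by $[m]$. If they are interior to arrows, these arrows are translates of each other, and we pass to their tails.

The part of the path between these two nodes is closed on $T^2$, with class $\pm[m]$. Its exponent and that of the rest of the path lie in the dual cone and add up to $km$. Its exponent is therefore orthogonal to $v_\rho$, and so equals $\pm m$ by (D2). Since $-m$ is not in the dual cone, it equals $m$. The path thus splits into closed paths of values $x^m$ and $x^{(k-1)m}$ with a common node. This proves the claim.

By (D1), $x^{km}\in I_{ij}$ for some $k\geq 1$ if and only if there is $u\in\IZ^3$ with
\begin{equation}\label{local}
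\langle u,v_\rho\rangle=c_{i\rho}-c_{j\rho}
\quad\mbox{for all $\rho$ with }\langle m,v_\rho\rangle=0 .
\end{equation}
Indeed, if $km=u+u'$ with $x^u\in A_{ij}$ and $x^{u'}\in A_{ji}$, both inequalities at such a $\rho$ must be equalities. Conversely, given \eqref{local}, we have $x^{u+lm}\in A_{ij}$ and $x^{-u+lm}\in A_{ji}$ for large $l$.

Solvability of \eqref{local} is an equivalence relation on the nodes, and by the claim its classes are the blocks of $\pi(m)$. If just one corner is orthogonal to $m$, then \eqref{local} is always solvable, since $v_\rho$ is primitive. Otherwise $m$ is a multiple of some $m_e$. The image of $u\mapsto(\langle u,v_\rho\rangle,\langle u,v_{\rho'}\rangle)$ then consists of the pairs congruent modulo $\ell_e$, so the classes are the strips.
\end{proof}

\subsection{The Generating Function for All Ranks}

\begin{theorem}\label{t:toric}
For every toric quiver, with $z_e=t^{m_e}$,
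\begin{equation}\label{toric}
G(q;t)=PE\Big[\sum_iq_i+q^{Q_0}\big(f_X(t)-1\big)
+\sum_e\frac{z_e}{1-z_e}\Big(\sum_{a\in\IZ_{\ell_e}}q^{S_{e,a}}-q^{Q_0}\Big)\Big].
\end{equation}
Moreover:
\begin{enumerate}
\item For all ranks, $\cC_\bd$ has no non-zero nilpotent elements.
\item If $X$ is smooth away from its tip, then $\cC_\bd\cong\IC[\Sym^{\min_id_i}X]$.
\item If $X$ has a singular line, then \eqref{old} undercounts $\cC_N$ for every $N\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{toric} is Theorem \ref{t:basis} combined with Lemma \ref{l:strips}.

For $S=Q_0$ the ring $R/I_S=R$ is reduced. For a strip $S$ of $e$, the monomial ideal $I_S$ contains no power of $x^{m_e}$. Killing all monomials off that ray therefore gives a homomorphism $R/I_S\to\IC[x^{m_e}]$, through which the functionals $\xi_b$ with $b=x^{km_e}$ factor. So each $\Xi_w$ factors through a homomorphism to a reduced ring. Every non-zero operator is detected by some $\Xi_w$, which proves (1).

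The cone is smooth away from its tip exactly when all $\ell_e=1$. Hence (2) is Corollary \ref{c:sym}.

At equal ranks $N$, all words of length at most $N$ are admissible. These alone are counted by the coefficient of $\nu^N$ in $PE\big[\nu f_X+\nu\sum_e(\ell_e-1)z_e/(1-z_e)\big]$. This proves (3).
\end{proof}

\paragraph{Equal Ranks: }
Let $e$ now run only over the sides with $\ell_e\ge2$, and let $n_{e,a}$ be the number of letters of a word that belong to the strip $(e,a)$. Put
\[
\|{\bf n}\|=\max_{i\in Q_0}\sum_{(e,a):\,i\in S_{e,a}}n_{e,a},\qquad (z)_k=\prod_{j=1}^k(1-z^j).
\]
All other letters occupy every node, so there may be at most $N-\|{\bf n}\|$ of them. Multisets of $k$ letters on one strip are counted by $z_e^k/(z_e)_k$. The replacement for \eqref{old} is therefore
\begin{equation}\label{equal}
\sum_Ng_N\,\nu^N=PE\Big[\nu\Big(f_X-\sum_e\frac{z_e}{1-z_e}\Big)\Big]\;
\sum_{{\bf n}\ge0}\nu^{\|{\bf n}\|}\prod_{e,a}\frac{z_e^{\,n_{e,a}}}{(z_e)_{n_{e,a}}} .
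\end{equation}

As a check, suppose there is only one long side. Then $\|{\bf n}\|=\max_an_a$. Using $\sum_{k\le N}z^k/(z)_k=1/(z)_N$, we can rewrite \eqref{equal} as
\[
\frac{PE[\nu f_X]}{PE[\nu/(1-z)]}\;\sum_N\frac{\nu^N}{(z)_N^{\,\ell}} .
\]
For $\IC^2/\IZ_\ell\times\IC$ this is the surgery formula (3.25) of \cite{HR}. We see that it holds for every toric cone with one singular line, such as the suspended pinch point.

\subsection{Example: Two Phases of $xy=z^2w^2$}

With several singular lines, \eqref{equal} depends on how the strips intersect. The quivers of $xy=z^2w^2$ have four nodes on a circle. They are joined by two $z$-links and two $w$-links, where a link is a pair of opposite arrows with product $z$ or $w$. The strips for powers of $z$ are the arcs left after cutting the $w$-links, and vice versa.

For the cyclic order $(z,w,z,w)$, each $z$-strip meets each $w$-strip. For the Seiberg dual order $(z,z,w,w)$, one $z$-strip and one $w$-strip are distinct single nodes, while the other three pairs still meet. The second phase thus admits every word of the first. It also admits more, for example $N$ letters on each of those two nodes.
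\qq{The classical mesonic series of two toric phases agree at $N=\infty$, but can differ at every finite $N\ge1$.}
This does not conflict with duality. Already in SQCD, a rank constraint that is classical on one side arises dynamically on the other. It does show that no formula in terms of $X$ alone can count the classical ring.

\section{Counting Baryons: Determinants and Line Bundles}\label{s:baryon}

We now take a toric quiver with gauge group $SU(N)^n$, keeping the traces of any adjoint fields. Its scalar chiral ring is $\bigoplus_\theta\cC_{N,\theta}$. Here $\theta\in\IZ^{Q_0}$ has $\sum_i\theta_i=0$, and $\cC_{N,\theta}$ consists of the polynomials that transform under $GL(N)^n$ with the character $\prod_i(\det g_i)^{\theta_i}$. Call $\theta$ {\bf generic} if $\theta(S):=\sum_{i\in S}\theta_i\ne0$ for every non-empty proper $S\subset Q_0$.

A solution of the F-terms with all ranks one is $\theta$-stable if $\theta(S)>0$ for every non-empty proper $S$ that no non-zero arrow leaves. For generic $\theta$ we use the following results of Ishii and Ueda \cite{IU}. The stable solutions form a toric crepant resolution $Y_\theta\to X$. It carries tautological line bundles $L_i$ with
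\begin{equation}\label{tilt}
\mathrm{Hom}(L_j,L_i)=A_{ij},\qquad \mathrm{Ext}^1(L_j,L_i)=0,
\end{equation}
and its triangulation has $n$ triangles. By the quotient construction, $L_\theta=\bigotimes_iL_i^{\theta_i}$ is ample.

\begin{theorem}\label{t:baryon}
Suppose that the toric diagram has no interior lattice point, that $n\ge2$, and that $\theta$ is generic. Then for every $N\ge 1$, restriction to diagonal fields is a graded isomorphism
\[
\cC_{N,\theta}\;\cong\;\Sym^NH^0(Y_\theta,L_\theta).
\]
In particular, the Hilbert series of these sectors satisfy $\sum_Ng_{N,\theta}\,\nu^N=PE[\nu\,g_{1,\theta}]$.
\end{theorem}

The geometries covered are the cones $xy=z^aw^b$ and $\IC^3/\IZ_2\times\IZ_2$, in every toric phase. The difficult part is injectivity, since a baryon could vanish on all diagonal fields without vanishing in the ring.

\subsection{From Block Determinants to Sections}

We write baryons as block determinants, and show that all but one block column can be put in a standard form. The idea of using generic presentations is from \cite{DF}. Step 3 is modelled on Van den Bergh's description of bundles on flopping contractions \cite{VdB}.

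\begin{proof}[Proof of Theorem \ref{t:baryon}]
We complete $R$, $A$ and the chiral rings with respect to the degree, and pull $Y=Y_\theta$ back to the completion of $R$, keeping the same names. Equation \eqref{tilt} is preserved. ``Span'' will mean closed linear span. It suffices to prove the completed statement, since the restriction map is graded.

The triangulation has no interior vertex. Hence the fibre $\Gamma\subset Y$ over the tip is a tree of $n-1$ projective lines, meeting at torus-fixed points. It contains all closed points of $Y$.

Put
\[
E^+=\bigoplus_{\theta_i>0}L_i^{\oplus\theta_i},\qquad
E^-=\bigoplus_{\theta_i<0}L_i^{\oplus|\theta_i|}=E'\oplus L_j ,
\]
where one summand $L_j$ has been singled out. Both bundles have the same rank $r$. A map $\phi$ between two sums of the $L_i$ of equal rank is a square matrix with entries in $A$. We write $\det\phi$ for its determinant on $Y$. We write $\Det\,\phi$ for the determinant of the block matrix obtained by inserting the $N\times N$ fields.

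{\it Step 1: block determinants.} Semi-invariants of any quiver are spanned by determinants of block matrices whose blocks are combinations of paths, trivial paths included \cite{SV,DZ}. By reductivity this also holds modulo the F-terms. So $\cC_{N,\theta}$ is spanned by the $\Det\,\Phi$ with $\Phi:E^-\oplus U\to E^+\oplus U$, where $U$ is any sum of the $L_i$.

Up to a given degree, $\Det\,\Phi$ is a polynomial in finitely many coefficients of $\Phi$. The span is therefore unchanged if we impose a non-empty Zariski open condition on finitely many coefficients. In particular we may assume that the block $U\to U$ is invertible, and take its Schur complement. Hence $\cC_{N,\theta}$ is spanned by mesons times $\Det\,\phi$, for generic
\[
\phi=(\kappa,\mu):E'\oplus L_j\to E^+ .
\]

{\it Step 2: a generic $\kappa$ is injective in every fibre, and a generic $\phi$ is invertible at the torus-fixed points.} Fix $y\in\Gamma$. As $\phi$ varies, $\phi(y)$ runs over all $r\times r$ matrices with a fixed pattern of zeros. An entry is free exactly when a path that is non-zero at $y$ leads from the node of its column to the node of its row.

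Let $J$ be a non-empty set of columns, and let $S$ be the set of nodes reachable from the nodes of $J$, these included. The number of rows having a free entry in $J$ is $\sum_{i\in S}\max(\theta_i,0)$. If $S\ne Q_0$, this exceeds $|J|$, because $\theta(S)>0$ by stability. If $S=Q_0$, it equals $r$. So it is at least $|J|+1$ when $|J|<r$, and it equals $r$ when $|J|=r$.

Vectors with support $J$ form, up to scale, a family of dimension $|J|-1$. Requiring such a vector to lie in the kernel imposes one independent linear condition for each of those rows. Thus $\phi(y)$ is singular only in codimension at least one, and $\kappa(y)$ fails to be injective only in codimension at least two. Since $\Gamma$ is a projective curve, the $\kappa$ that fail somewhere on $\Gamma$ form a proper closed set. All these conditions depend only on $\phi|_\Gamma$, hence on finitely many coefficients.

{\it Step 3: a standard form for $\kappa$.} For generic $\kappa$ the cokernel is a line bundle, which is identified by taking determinants:
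\begin{equation}\label{seq}
0\to E'\stackrel{\kappa}{\longrightarrow}E^+\to L_\theta\otimes L_j\to0 .
\end{equation}
Let $T=\bigoplus_iL_i$. By \eqref{tilt}, the functor $\mathrm{Hom}(T,-)$ turns \eqref{seq} into a projective resolution of an $A$-module that does not depend on $\kappa$. The resolution is minimal, since the entries of $\kappa$ have positive degree. Minimal resolutions over the complete algebra $A$ are unique. So any two such $\kappa$ differ by automorphisms of $E'$ and $E^+$, and the $\Det$ of an automorphism is a meson. We may therefore fix $\kappa=\kappa_0$.

Applying $\mathrm{Hom}(L_j,-)$ to \eqref{seq} shows that $\mu\mapsto s=\det(\kappa_0,\mu)$ maps onto $H^0(Y,L_\theta)$, with kernel $\kappa_0\circ\mathrm{Hom}(L_j,E')$. Changing $\mu$ by an element of this kernel is a block column operation. Hence
\[
D(s):=\Det(\kappa_0,\mu)
\]
depends only on $s$, and is a homogeneous polynomial of degree $N$ in $s$. The sector $\cC_{N,\theta}$ is spanned by mesons times the $D(s)$.

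{\it Step 4: for $h\in R$, all the traces $\tr_i\,h$ act equally on $\cC_{N,\theta}$.} Take $\phi$ generic. By Step 2, $\det\phi$ has finitely many zeros $p$ on $\Gamma$, each lying on a single component. As $L_\theta$ is ample, every component contains one. The divisor $\det\phi=0$ is then finite over the complete local ring $R$. It is therefore a disjoint union of pieces, one for each $p$, and $\mathrm{coker}\,\phi$ splits accordingly.

As in Step 3, $\phi$ is a minimal resolution of its cokernel. So it splits too, $\phi\cong\bigoplus_p\phi_p$. Each $\phi_p$ is injective with torsion cokernel, so it is square. Let $\theta^p$ be its baryonic charge. The section $\det\phi_p$ of $\bigotimes_iL_i^{\theta^p_i}$ vanishes on $\Gamma$ exactly at $p$. This bundle therefore has positive degree on the component through $p$, and degree zero on the others. Choosing one $p$ on each component gives $n-1$ linearly independent vectors $\theta^p$. They span the hyperplane $\sum_i\theta_i=0$.

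The element $h$ is central in $A$, so $h\,\phi_p=\phi_p\,h$. Insert the $N\times N$ fields, multiply by the adjugate of $\phi_p$ and take the trace:
\[
\Big(\sum_i\theta^p_i\,\tr_i\,h\Big)\,\Det\,\phi_p=0 .
\]
Since $\Det\,\phi_p$ divides $\Det\,\phi$, it follows that $(\tr_i\,h-\tr_j\,h)\,\Det\,\phi=0$ for every $i$. Step 1 now gives the assertion.

{\it Step 5: conclusion.} By Step 4, the mesons act through the algebra generated by the traces at node $j$. This algebra lies in the span of the $\Det(he_j)$, $h\in R$, because that span is closed under products and contains $\tr_j\,h$, the linear term of $\Det((1+\lambda h)e_j)$. Multiplying the last block column by $h$ gives $\Det(he_j)\,D(s)=D(hs)$. So the $D(s)$ alone span $\cC_{N,\theta}$.

Polarising $D$ gives a continuous linear map $\tilde D:\Sym^NH^0(Y,L_\theta)\to\cC_{N,\theta}$, $s^{\otimes N}\mapsto D(s)$, with dense image. Restriction to diagonal fields means evaluation on direct sums of $N$ stable solutions, and it sends $D(s)$ to $s^{\otimes N}$. Both composites of the two maps are thus the identity on a dense subspace, so the maps are mutually inverse.
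\end{proof}

\subsection{Example: The Conifold and $\IC^2/\IZ_2\times\IC$}

With two nodes, every $\theta=(-B,B)$ with $B\ne0$ is generic, and $B=0$ is covered by Theorem \ref{t:toric}. So the entire scalar chiral ring of both theories is counted. For the conifold, $H^0(Y_\theta,L_\theta)$ is the part of $\IC[A_1,A_2,B_1,B_2]$ of baryon number $B$, and
\[
\sum_Ng_{N,B}\,\nu^N=PE\Big[\nu\sum_{k\ge0}(k+1)(k+1+|B|)\,t^{2k+|B|}\Big].
\]
This proves the formula of \cite{FHZ} for all $N$ and $B$. It also shows that a scalar chiral operator of the conifold which vanishes on diagonal fields is zero in the ring.

\subsection{Example: An Extra Baryon for $\IC^3/\IZ_3$}

Some hypothesis is needed in Theorem \ref{t:baryon}. Take the superpotential $\epsilon^{abc}\,\tr\,U_aV_bW_c$ at $N=2$, and the non-generic sector containing $(\det U_1)^3$. At $N=1$ this sector starts with the ten cubics in $U$. The plethystic formula therefore predicts $\binom{11}{2}=55$ operators of degree six.

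Setting $V=W=0$ solves all F-terms, with the $U_a$ arbitrary $2\times2$ matrices. The quadratic form $\det(\sum_a\lambda_aU_a)$ can equal $\lambda_1\lambda_2-\lambda_3^2$, and hence any non-degenerate ternary form. Its six coefficients are therefore algebraically independent. Their cubic monomials give $\binom83=56$ independent operators of degree six in this sector. So exponentiating every sector, as in eq.~(2.2) of \cite{BFHVZ}, does not count the full classical ring of this theory.

\section{Conclusions and Prospects}\label{s:conc}

The finite $N$ formula \eqref{old} is the special case of an exclusion rule in which every trace occupies every node. With one fugacity per node, the rule gives a basis and an exact generating function for the mesons of all toric quivers, at all ranks, with or without gauginos. Without compact divisors, the generic baryonic sectors are exactly symmetric powers.

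Several questions are left open. Theorem \ref{t:basis} needs a thin quiver with an adapted basis. It does not cover non-Abelian orbifolds, where a brane can occupy a node more than once.

For baryons, Step 2 uses the fact that the central fibre is a curve. We do not know whether the conjecture of \cite{BFHVZ} holds in generic sectors when there are compact divisors. Nor do we have a formula for the non-zero, non-generic sectors.

Finally, all our results concern the classical ring. The Konishi anomaly and non-perturbative effects can modify it, and Seiberg duality requires some modification for $xy=z^2w^2$. It is natural to ask whether the quantum ring is obtained by imposing the exclusion rules of all dual phases at once.

\begin{thebibliography}{99}
\bibitem{BFHH} S.~Benvenuti, B.~Feng, A.~Hanany, Y.-H.~He, ``Counting BPS operators in gauge theories: quivers, syzygies and plethystics,'' hep-th/0608050.
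\bibitem{Dom} M.~Domokos, ``Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies,'' J.~Lie Theory 19 (2009) 507.
\bibitem{Vac} F.~Vaccarino, ``Linear representations, symmetric products and the commuting scheme,'' J.~Algebra 317 (2007) 634.
\bibitem{MS} D.~Martelli, J.~Sparks, ``Dual giant gravitons in Sasaki-Einstein backgrounds,'' hep-th/0608060.
\bibitem{Ber} D.~Berenstein, ``Reverse geometric engineering of singularities,'' hep-th/0201093.
\bibitem{GN} L.~Grant, K.~Narayan, ``Mesonic chiral rings in Calabi-Yau cones from field theory,'' hep-th/0701189.
\bibitem{MRW} J.~McGrane, S.~Ramgoolam, B.~Wecht, ``Chiral ring generating functions and branches of moduli space,'' arXiv:1507.08488.
\bibitem{EST} R.~Eager, J.~Schmude, Y.~Tachikawa, ``Superconformal indices, Sasaki-Einstein manifolds, and cyclic homologies,'' arXiv:1207.0573.
\bibitem{Wong} M.~Wong, ``Dimer models and Hochschild cohomology,'' arXiv:1908.03005.
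\bibitem{HR} A.~Hanany, C.~R\"omelsberger, ``Counting BPS operators in the chiral ring of ${\cal N}=2$ supersymmetric gauge theories or ${\cal N}=2$ braine surgery,'' hep-th/0611346.
\bibitem{BFZ} A.~Butti, D.~Forcella, A.~Zaffaroni, ``Counting BPS baryonic operators in CFTs with Sasaki-Einstein duals,'' hep-th/0611229.
\bibitem{FHZ} D.~Forcella, A.~Hanany, A.~Zaffaroni, ``Baryonic generating functions,'' hep-th/0701236.
\bibitem{BFHVZ} A.~Butti, D.~Forcella, A.~Hanany, D.~Vegh, A.~Zaffaroni, ``Counting chiral operators in quiver gauge theories,'' arXiv:0705.2771.
\bibitem{CCK} J.~Choi, S.~Choi, S.~Kim, ``Fortuity on the conifold,'' arXiv:2609.19297.
\bibitem{BC} J.~Bella\"{\i}che, G.~Chenevier, ``Families of Galois representations and Selmer groups,'' Ast\'erisque 324 (2009).
\bibitem{LP} L.~Le Bruyn, C.~Procesi, ``Semisimple representations of quivers,'' Trans.~Amer.~Math.~Soc.~317 (1990) 585.
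\bibitem{CDSW} F.~Cachazo, M.~Douglas, N.~Seiberg, E.~Witten, ``Chiral rings and anomalies in supersymmetric gauge theory,'' hep-th/0211170.
\bibitem{For} D.~Forcella, ``BPS partition functions for quiver gauge theories: counting fermionic operators,'' arXiv:0705.2989.
\bibitem{FT} M.~Fazzi, A.~Tomasiello, ``Holography, matrix factorizations and K-stability,'' arXiv:1906.08272.
\bibitem{Bro} N.~Broomhead, ``Dimer models and Calabi-Yau algebras,'' Mem.~Amer.~Math.~Soc.~215 (2012).
\bibitem{Boc} R.~Bocklandt, ``Consistency conditions for dimer models,'' Glasgow Math.~J.~54 (2012) 429; ``A dimer ABC,'' arXiv:1510.04242.
\bibitem{FHSU} S.~Franco, A.~Hanany, F.~Saad, A.~Uranga, ``Fractional branes and dynamical supersymmetry breaking,'' hep-th/0505040.
\bibitem{Hopf} H.~Hopf, ``\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege,'' Comment.~Math.~Helv.~9 (1937) 303.
\bibitem{IU} A.~Ishii, K.~Ueda, ``On moduli spaces of quiver representations associated with dimer models,'' arXiv:0710.1898; ``Dimer models and the special McKay correspondence,'' Geom.~Topol.~19 (2015) 3405.
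\bibitem{DF} H.~Derksen, J.~Fei, ``General presentations of algebras,'' Adv.~Math.~278 (2015) 210.
\bibitem{VdB} M.~Van den Bergh, ``Three-dimensional flops and noncommutative rings,'' Duke Math.~J.~122 (2004) 423.
\bibitem{SV} A.~Schofield, M.~Van den Bergh, ``Semi-invariants of quivers for arbitrary dimension vectors,'' Indag.~Math.~12 (2001) 125.
\bibitem{DZ} M.~Domokos, A.~Zubkov, ``Semi-invariants of quivers as determinants,'' Transform.~Groups 6 (2001) 9.
\end{thebibliography}

\end{document}
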